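\documentclass[twocolumn,prl,aps,amsmath,amssymb]{revtex4}

\begin{document}
\title{Return Point Memory Implies a Total Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the systems with return point memory (RPM) that are driven by one field and started from saturation. Their reachable states always carry a \emph{total} order respected by the dynamics, and this order is unique. If the configurations are finite in number, the system has the same transitions and switching fields as a single domain wall in a ferromagnetic random field Ising chain. The possible transition graphs on $n+1$ configurations are in bijection with the intervals of the Tamari lattice, so there are exactly $2(4n+1)!/[(n+1)!(3n+2)!]$ of them. The weaker loop form of RPM allows no further graphs. From an unsaturated state, or with two fields, RPM does not imply even a partial order. For any number of fields, the systems with RPM are exactly the coarse-grainings of no-passing systems.
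\end{abstract}
\maketitle

\noindent
Hysteresis is rate independent when the state of a system depends on the sequence of values taken by the driving field, and not on the speed of the drive. Disordered magnets, martensites and crumpled sheets behave in this way when they are driven slowly and thermal activation can be neglected. Many such systems show return point memory (RPM): when the field comes back to an earlier turning point, the system recovers the microscopic state it had there \cite{Keim}.

In engineering and mathematics RPM is known as wiping out, and it is a defining feature of the Preisach model \cite{Mayergoyz,BS}. It also holds for a particle in a one-dimensional pinning landscape. Bertotti {\it et al.} \cite{Bertotti} asked which systems with RPM can be described by such landscapes.

The standard explanation in physics is due to Sethna {\it et al.} \cite{Sethna}: RPM follows whenever the states carry a partial order that obeys Middleton's no-passing rule \cite{Middleton}. This covers the ferromagnetic random field Ising model (RFIM), and Croce, Salahshoor and Rocklin \cite{Croce} recently extended the argument to several control fields. RPM has also been found in antiferromagnetic chains started from saturation \cite{DDN}, where the usual order of spins is not preserved. To treat such cases, Mungan and Terzi \cite{MT} introduced a weaker property of transition graphs, loop RPM, and proved that it makes the graph of a hysteresis loop planar. The graphs of the Preisach model were analyzed in Refs.~\cite{TM,FMT}.

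Xing \cite{Xing} stated a converse to the theorem of Sethna {\it et al.}: RPM implies a no-passing partial order on the reachable states. His argument, whose key step was deferred, orders the field histories modulo the RPM identities and then identifies these classes with states. In a material, however, inequivalent histories often end in the same state, and an order need not survive such identifications. To our knowledge the converse for physical states has remained unproved, and the graphs with RPM have not been classified. In this letter we settle both problems. For one field and a saturated start the converse holds with a unique total order, which leads to an exact enumeration and to a realization of every such finite system as a ferromagnet. Without either hypothesis it is false. We then prove the weaker converse that holds for any number of fields.

We begin with one field, $-h_M\le h\le h_M$. As in Ref.~\cite{Xing}, a state $x$ includes the field $h(x)$ at which it is held. Let $T_kx$ be the state reached by a monotone sweep to the field $k$, with $T_{h(x)}x=x$. Adiabaticity means that $T_kT_lx=T_kx$ when $l$ lies between $h(x)$ and $k$. Saturation means that there is only one state at each of $\pm h_M$, written $\pm$. Let $X$ be the set of states reached from $-$ by finitely many sweeps. It may be infinite. RPM is the identity
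\begin{equation}
T_k\,T_{h(x)}\,T_k\,x=T_k\,x
\label{rpm}
\end{equation}
for all $x\in X$ and all $k$.

A \emph{history} is a finite sequence of fields joined by monotone sweeps. We write $A\le B$ if entries of the histories $A$ and $B$ can be repeated so that they have equal length and $A_t\le B_t$ for all $t$. An order on $X$ is \emph{no-passing} if $x\le y$ and $A\le B$ imply $Ax\le By$, whenever $A$ starts at $h(x)$ and $B$ at $h(y)$. This is equivalent to
\begin{subequations}\label{np}
\begin{align}
&T_kx\le x\le T_lx &&\text{if } k\le h(x)\le l,\label{npa}\\
&T_kx\le y,\ \ x\le T_ky &&\text{if } x\le y,\ h(x)\le k\le h(y),\label{npb}
\end{align}
\end{subequations}
which is a form of Xing's variational principle. Indeed, Eqs.~(\ref{np}) express no-passing when one of the two copies is held fixed. A simultaneous step of both copies splits into two such steps: move the lower copy first if its field decreases, and the upper copy first otherwise.

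It is convenient to forget the field values at first. A \emph{transition graph} is a finite set of vertices, including $-$ and $+$, with a map $U$ defined except at $+$ and a map $D$ defined except at $-$. Iterating $U$ always ends at $+$, iterating $D$ always ends at $-$, and every vertex can be reached from $-$. In a magnet the vertices are spin configurations, and $U$ and $D$ are the next avalanches on raising and lowering the field. A pair $(a,b)$ is a \emph{loop} if $b=U^ra$ and $a=D^sb$ for some $r,s\ge0$. The graph has \emph{loop RPM} \cite{MT} if, for every such loop, the pairs $(a,U^ia)$ with $i\le r$ and $(D^ib,b)$ with $i\le s$ are also loops.

We compare these graphs with a simpler object. A \emph{ladder} is a finite, totally ordered set of sites, with a map $U$ defined except at the last site and a map $D$ defined except at the first, such that
\begin{equation}
\begin{aligned}
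&x<Ux, & x<y<Ux\ &\Rightarrow\ Uy\le Ux,\\
&Dx<x, & Dx<y<x\ &\Rightarrow\ Dy\ge Dx.
\end{aligned}
\label{ladder}
\end{equation}
If the sites are placed on a line, with the $U$ arrows above it and the $D$ arrows below, no two arrows cross. An orbit that starts under an arrow cannot jump over its tip. Hence
\begin{equation}
\begin{aligned}
x\le y\le U^rx\ &\Rightarrow\ U^rx=U^jy\ \text{ for some } j\ge0,\\
D^sx\le y\le x\ &\Rightarrow\ D^sx=D^jy\ \text{ for some } j\ge0.
\end{aligned}
\label{orbit}
\end{equation}
In particular every ladder has loop RPM.

A ladder may contain sites that cannot be reached from the first one. This happens exactly when there are sites $x<y$ with
\begin{equation}
Ux\ge y,\quad Dy\le x,\quad x,y\text{ not adjacent}.
\label{gap}
\end{equation}
If Eq.~(\ref{gap}) holds, then by Eq.~(\ref{ladder}) no arrow enters the interval strictly between $x$ and $y$ from outside. Conversely, the two neighbors of a maximal run of unreachable sites satisfy Eq.~(\ref{gap}).

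We now show that \emph{every transition graph with loop RPM is a ladder}. The idea is to unfold the graph into a ladder with repeated vertices and then to remove the repetitions. A \emph{cover} of the graph is a ladder whose sites are labeled by vertices, the first by $-$ and the last by $+$, so that each $U$ or $D$ arrow of the ladder goes from a label $a$ to the label $Ua$ or $Da$, respectively. Only the last site can have label $+$, and only the first can have label $-$. The set of labels is closed under $U$ and $D$, so every vertex occurs.

To build a cover we use the splitting of a loop into subloops from Ref.~\cite{MT}. For a loop $(a,b)$ with $a\ne b$, put $b'=U^{r-1}a$ and $a'=D^{s-1}b$. Both $(a,b')$ and $(a',b)$ are loops. Define lists of vertices by concatenation,
\begin{equation}
S(a,a)=(a),\qquad S(a,b)=S(a,b')\,S(a',b).
\label{list}
\end{equation}
The recursion stops. Each step raises by one the number of $D$ steps from the lower end to $-$ plus the number of $U$ steps from the upper end to $+$, and this sum is bounded.

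The list $S(a,b)$ begins with $a$ and ends with $b$. Suppose that its two parts have been made into ladders. Add a $U$ arrow from the end of the first part to the end of the second, and a $D$ arrow from the beginning of the second part to the beginning of the first. Equation~(\ref{ladder}) still holds, and the labels match because $Ub'=b$ and $Da'=a$. By induction $S(-,+)$ is a cover.

Take a cover with the fewest sites, and suppose that two of its sites have the same label. Their $U$ orbits carry the same labels, so they reach the last site after the same number of steps. Just before these orbits merge, we find sites $x<y$ with equal labels and $Ux=Uy$. Delete all sites $t$ with $x<t\le y$. The first and last sites survive. No surviving $U$ arrow ends at a deleted site, since it would cross the arrow from $x$ to $Ux>y$.

It remains to repair the $D$ arrows. If $w>y$ and $Dw\le y$, then $Dw=D^jy$ for some $j\ge0$ by Eq.~(\ref{orbit}). Redirect this arrow to $D^jx$. That site exists and has the same label as $D^jy$, because $x$ and $y$ have the same label. An arrow that was not redirected has only unchanged arrows starting under it. For a redirected arrow, consider a surviving site $t$ with $D^jx<t<w$.
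\begin{itemize}
\item If $t\le x$, then $Dt\ge D^jx$ by Eq.~(\ref{orbit}).
\item If $t>y$, the old value of $Dt$ was at least $D^jy$. Either it exceeds $y$ and is unchanged, or it was $D^iy$ with $i\le j$ and has become $D^ix\ge D^jx$.
\end{itemize}
Thus Eq.~(\ref{ladder}) holds, and we have a smaller cover. This contradiction shows that a smallest cover contains each vertex once, so it is the graph itself.

The order is unique. Fix any order that makes the graph a ladder, and let $(a,b)$ be a loop with $a\neq b$. Since $Ub'=b\ge a'$ and $Da'=a\le b'$, and since all vertices are reachable, Eq.~(\ref{gap}) forbids a vertex $c$ with $b'<c<a'$. The interval $[a,b]$ is therefore the union of $[a,b']$ and $[a',b]$. By induction on Eq.~(\ref{list}), keeping the first appearance of each vertex in $S(a,b)$ lists $[a,b]$ in increasing order. But $S(-,+)$ was defined without reference to the order.

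Uniqueness allows us to count. Up to isomorphism, the graphs with loop RPM on $n+1$ vertices are the ladders on $\{0,\dots,n\}$ with no pair obeying Eq.~(\ref{gap}). For $1\le i\le n$ put $u_i=U(i-1)-i$ and $v_i=i-1-D(i)$. Equation~(\ref{ladder}) becomes
\begin{align*}
&0\le u_i\le n-i, && u_{i+j}\le u_i-j\quad(1\le j\le u_i),\\
&0\le v_i\le i-1, && v_{i-j}\le v_i-j\quad(1\le j\le v_i).
\end{align*}
Reachability says that no $i<j$ has both $u_i\ge j-i$ and $v_j\ge j-i$.

Such pairs $(u,v)$ are the Tamari interval diagrams of Combe \cite{Combe}; see also Ref.~\cite{CP}. We recall the correspondence. Number the $n$ nodes of a binary tree in infix order. The allowed words $u$ are exactly the sequences of right subtree sizes of such trees, each word determines its tree, and the Tamari order is the componentwise order of these words \cite{HT,Pallo}. By symmetry, $v$ lists the left subtree sizes of a second tree. In that tree the right subtree of node $i$ ends just before the first $j>i$ with $v_j\ge j-i$, or at node $n$ if there is no such $j$. Reachability therefore says that the first tree is at most the second in the Tamari order. Such pairs of trees, the Tamari intervals, were counted by Chapoton \cite{Chapoton}. We have proved the following.

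{\bf Theorem 1 (classification)}: A transition graph has loop RPM if and only if its vertices can be ordered to form a ladder. The order is unique, and it is the order of first appearance in $S(-,+)$. Up to isomorphism, the graphs with loop RPM on $n+1$ vertices are in bijection with the Tamari intervals of size $n$, and their number is
\begin{equation}
\frac{2\,(4n+1)!}{(n+1)!\,(3n+2)!}=1,\,3,\,13,\,68,\,399,\dots
\label{count}
\end{equation}
for $n=1,2,3,4,5,\dots$.

For example, with three vertices the middle one is visited on both branches of the major loop, on the rising branch only, or on the falling branch only. The planarity theorem of Ref.~\cite{MT} follows for these graphs, since a ladder is a planar drawing. Equation~(\ref{count}) is also Tutte's count of rooted planar triangulations \cite{Tutte}. It grows as $(256/27)^n$ up to a power of $n$, so a graph with RPM is specified by about $3.25$ bits per vertex.

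We now restore the field values. Assume Eq.~(\ref{rpm}). For a finite set $F$ of fields containing $\pm h_M$, let $X_F$ be the set of states reached from $-$ by sweeps that end in $F$. Let $U$ and $D$ sweep to the next higher and next lower field of $F$. Suppose that $b=T_ka$ and $a=T_hb$, and let $h\le l\le k$. Adiabaticity gives $a=T_hT_lb$. Applying Eq.~(\ref{rpm}) to $T_lb$ then gives $T_hT_la=a$. This identity and its mirror image are loop RPM. The construction of the cover $S(-,+)$ needed only a bound on the lengths of orbits, here $|F|$, so $X_F$ is finite and Theorem 1 applies.

On $X_F$ a total order makes a ladder exactly when it is no-passing. In a ladder Eq.~(\ref{npa}) is immediate. Let $x\le y$ and $h(x)\le k\le h(y)$. If $y<T_kx$, then by Eq.~(\ref{orbit}) raising the field from $y$ would lead to $T_kx$, so that $h(y)<k$. This is false, so $T_kx\le y$. The other half of Eq.~(\ref{npb}) is symmetric. Conversely, take a no-passing total order, in which $x<Ux$ by Eq.~(\ref{npa}), and let $x<y<Ux$. Equation~(\ref{npb}) first forces $h(y)<h(Ux)$, and then, applied to $y<Ux$, gives $Uy\le Ux$. The same holds for $D$.

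Each $X_F$ thus has exactly one no-passing total order. If $F\subset F'$, the order on $X_{F'}$ restricts to a no-passing order on $X_F$, so the two agree. Any finite collection of states and fields is contained in a single $X_F$ and its set $F$. The orders therefore fit together into a unique no-passing total order on $X$. Since no-passing implies RPM \cite{Sethna}, we obtain our main result.

{\bf Theorem 2 (RPM and total order)}: For an adiabatic system driven by one field, the following conditions on the states reachable from saturation are equivalent: (i) they obey RPM; (ii) they admit a no-passing partial order; (iii) they admit a no-passing total order. The total order is unique.

Nothing is assumed here about interactions. The theorem applies to any frustrated system that has RPM from saturation. It also says something new about the RFIM in any dimension, where the spin order leaves many pairs of states incomparable.

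The total order has a mechanical meaning. Suppose that there are $n+1$ reachable configurations, and that the configuration $\sigma$ is stable for $\alpha_\sigma<h<\beta_\sigma$. It switches to $U\sigma$ on passing $\beta_\sigma$ and to $D\sigma$ on passing $\alpha_\sigma$. The new configuration is stable just beyond the switching field, so that $\alpha_{U\sigma}\le\beta_\sigma<\beta_{U\sigma}$ and $\alpha_{D\sigma}<\alpha_\sigma\le\beta_{D\sigma}$. Here $\alpha_-=-\infty$ and $\beta_+=\infty$, and all other switching fields lie strictly between $-h_M$ and $h_M$.

Assume RPM, and let $F$ consist of $\pm h_M$ and one field in each gap between consecutive switching fields. Two states with the same configuration at neighboring fields of $F$ are joined by a $U$ arrow and a $D$ arrow. By Eq.~(\ref{gap}) they are adjacent. Each configuration therefore occupies a block of the order, and we number the blocks $0,\dots,n$. By Eq.~(\ref{np}), a state is sent by $U$ to the first later state at a higher field, and by $D$ to the last earlier state at a lower field. For configurations this reads
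\begin{equation}
\begin{aligned}
U(i)&=\min\{j>i:\ \beta_j>\beta_i\},\\
D(i)&=\max\{j<i:\ \alpha_j<\alpha_i\}.
\end{aligned}
\label{rule}
\end{equation}
Moreover $\alpha_{i+1}\le\beta_i$. This is given if $U(i)=i+1$, and otherwise $\alpha_{i+1}<\beta_{i+1}\le\beta_i$.

If only a graph with loop RPM is given, we can choose switching fields with the same properties. Number its vertices as in Theorem 1. For $i<n$ let $\beta_i$ be $n+1$ minus the number of $U$ steps from $i$ to $n$. For $i>0$ let $-\alpha_i$ be $n+1$ minus the number of $D$ steps from $i$ to $0$. Then $\alpha_j<0<\beta_i$ for all $i,j$, and Eq.~(\ref{rule}) follows from Eq.~(\ref{orbit}).

In either case, consider the zero temperature Ising chain
\begin{equation}
E=-J\sum_{m=0}^{2n}s_ms_{m+1}-\sum_{m=1}^{2n}(h-t_m)s_m,
\label{chain}
\end{equation}
with fixed ends $s_0=1$ and $s_{2n+1}=-1$, and with $t_{2i+1}=\beta_i$ and $t_{2i}=\alpha_i$. Take $J>h_M$, so that a spin parallel to both neighbors never flips. Starting from negative saturation there is then a single domain wall. If it follows spin $m$, it moves right when $h>t_{m+1}$ and left when $h<t_m$. Position $2i$ is stable for $\alpha_i<h<\beta_i$. Odd positions have no interval of stability, because $\alpha_{i+1}\le\beta_i$. When $h$ passes $\beta_i$, the wall slides from $2i$ to the first position $2j$ with $\beta_j>\beta_i$, and similarly on lowering the field. This is Eq.~(\ref{rule}). Since Eq.~(\ref{rule}) implies Eq.~(\ref{ladder}), and since ferromagnets are no-passing, we reach the following conclusion.

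{\bf Theorem 3 (RPM and domain walls)}: A system with RPM and $n+1$ configurations reachable from saturation has the same transition graph and the same switching fields as a ferromagnetic RFIM chain of $2n$ spins. Every transition graph with loop RPM is the graph of such a chain. Hence loop RPM, RPM, no-passing and the ferromagnetic RFIM all produce the same transition graphs, namely those counted by Eq.~(\ref{count}).

At the level of states, this answers the question of Ref.~\cite{Bertotti}: one pinned coordinate always suffices. Systems with loop RPM but without RPM do exist \cite{Bense}. Theorem 3 locates the difference entirely in the switching fields: such a system has RPM if and only if its fields obey Eq.~(\ref{rule}) in the order of Theorem 1.

Saturation is essential, although Ref.~\cite{Xing} does not require it. Take two spins with
\[
E=Js_1s_2-(h-\delta)s_1-(h+\delta)s_2,\qquad 0<\delta<J.
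\]
The configurations $\downarrow\downarrow$, $\downarrow\uparrow$ and $\uparrow\uparrow$ succeed one another reversibly at $h=\mp(J+\delta)$. The configuration $\uparrow\downarrow$ is stable for $|h|<J-\delta$. At either end of this interval one spin flips and then the other, giving $\downarrow\uparrow$. Thus $\uparrow\downarrow$ persists until the field first leaves the interval, and afterwards the state depends only on the present field. Equation~(\ref{rpm}) holds for every state.

Now start from $x=\,\uparrow\downarrow$ at $h=0$. Both histories $(0,J,0)$ and $(0,-J,0)$ end in $z=\,\downarrow\uparrow$. Comparison with a constant field would give $z\ge x$ and $z\le x$. So the states reachable from $x$ have no no-passing partial order.

The restriction to one field is also essential. For $d$ fields we compare field values componentwise, and consecutive entries of a history must be comparable. The relation $A\le B$ and Eq.~(\ref{np}) keep their meaning. RPM now takes the form established for ferromagnets in Ref.~\cite{Croce}:
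\begin{quote}
(R) A history whose entries all lie between its first and last entries acts as the single sweep from the first to the last.
\end{quote}
Such a history and its sweep are each $\le$ the other, so every no-passing system obeys (R).

Let two fields take values in $\{0,1,2\}^2$, and put $Q=\{1,2\}^2$, $a=(2,1)$, $b=(1,2)$ and $c=(1,1)$. A state consists of the field and a word $w$, which is empty whenever the field is outside $Q$. A sweep to $a$ or $b$ appends that letter, unless it is already the last one. A sweep to $(2,2)$ sets $w=\infty$, and this value persists until the field leaves $Q$. The saturated states at $(0,0)$ and $(2,2)$ are unique.

To check (R), take a history lying between its ends. If it ends outside $Q$ or at $(2,2)$, the final word is fixed. If it rises to another point of $Q$, the only letter it can visit is its endpoint, and it is outside $Q$ at some time only if it starts there. If it falls to a point of $Q$, it stays in $Q$, and either $w=\infty$ or it can only revisit its starting letter. In each case it acts as the single sweep.

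Now retain, of a nonempty finite word, only its last letter and its length modulo $4$. The result is a finite system that still obeys (R). Let $x$ be the state at $c$ with word $ab$, which is reachable from saturation, and let $A=(c,a,c,b,c)$. Then $Ax\ne x$ and $A^2x=x$. Since $A$ lies above the constant history, a no-passing order would give $x\le Ax\le A^2x=x$, which is impossible.

What survives in both examples is the order on histories. We claim that \emph{if $A$ and $B$ start at the same field and $A\le B\le A$, then they can be transformed into each other by applying \textup{(R)} to stretches and by repeating or merging equal entries}. For one field this is the step deferred in Ref.~\cite{Xing}, and the reduction is the familiar Madelung deletion \cite{BS}. The monotone maps between zigzags used below also occur in the free adjoint construction of category theory \cite{DPP,CSZ}.

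The relation $\le$ is transitive, since two ways of repeating the entries of the middle history have a common refinement. The allowed transformations therefore preserve $A\le B\le A$, which also forces equal final fields. By repeating entries, write $A$ as a zigzag
\[
v_0\le p_1\ge v_1\le\dots\le p_n\ge v_n,\qquad n\ge1,
\]
and transform it so that $n$ is least. Do the same for $B$, with entries $v'_j,p'_j$ and $m$ peaks.

The comparison $A\le B$ gives a nondecreasing map $\phi:\{1,\dots,n\}\to\{1,\dots,m\}$ with
\begin{equation}
p_i\le p'_{\phi(i)},\qquad v_{\phi^*(j)}\le v'_j\quad(0\le j\le m),
\label{phi}
\end{equation}
where $\phi^*(j)$ is the number of $i$ with $\phi(i)\le j$. To define it, look at $B$ when $A$ first reaches $p_i$. Put $\phi(i)=j$ if $B$ is at $v'_{j-1}$ or $p'_j$, and $\phi(i)=m$ if it is at $v'_m$. The first inequality is then clear. For $0<j<m$, when $B$ first reaches $v'_j$, the history $A$ is at $v_{\phi^*(j)}$ or at a peak next to it, which gives the second. For $j=0$ and $j=m$ it holds because the end fields agree.

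Let $\chi$ be the corresponding map for $B\le A$. Maps obeying Eq.~(\ref{phi}) can be composed, since $(\chi\phi)^*=\phi^*\chi^*$. Some positive power $e$ of $\chi\phi$ is idempotent, and it obeys Eq.~(\ref{phi}) with $A$ on both sides. If $e$ is not the identity, it has a fiber $e^{-1}(q)=\{r,\dots,s\}$ with $r<s$ and $r\le q\le s$. All of $p_r,\dots,p_s$ are then $\le p_q$. Every value of $e$ is a fixed point, so no value other than $q$ lies in this fiber. Hence $e^*(j)=r-1$ for $r-1\le j<q$, and $e^*(j)=s$ for $q\le j\le s$. By Eq.~(\ref{phi}), the stretch from $v_{r-1}$ to $p_q$ lies between its ends, and so does the stretch from $p_q$ to $v_s$. Rule (R) removes $s-r$ peaks, contrary to the choice of $n$.

Thus $e$ is the identity, and so is the nondecreasing map $\chi\phi$. By symmetry $\phi\chi$ is the identity too. It follows that $m=n$ and $\phi=\chi=\mathrm{id}$. Equation~(\ref{phi}) in both directions shows that the two zigzags coincide, which proves the claim.

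Consequently the histories from a given initial field, taken modulo (R), are partially ordered by $\le$. Let $T_k$ act on them by appending $k$. Equation~(\ref{np}) is immediate, so they form a no-passing system. If a physical system obeys (R) and starts at $x_0$, then $A\mapsto Ax_0$ maps this system onto its reachable states and commutes with all sweeps. We call the image under such a map a \emph{coarse-graining}. Coarse-graining preserves (R), so we have the following.

{\bf Theorem 4 (several fields)}: For any number of fields and any initial state, the reachable states obey (R) if and only if they form a coarse-graining of a no-passing system. Every equality between the actions of two histories that holds in all no-passing systems is a consequence of (R).

The memory law of Ref.~\cite{Croce} is therefore complete: no further identity between histories can be derived from no-passing. Theorem 4 also shows what is special about Theorem 2. An order always exists on histories, but it can be lost when histories are merged into states. With one field and a saturated start it is never lost.

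How does this description compare with the Preisach model? That model predicts the magnetization, at the price of the additional congruency assumption \cite{Mayergoyz}. Theorems 1--3 need no such assumption, and they describe only the states and their transitions. The magnetization of the original system is some function of the wall position in Eq.~(\ref{chain}), and it must be supplied separately. The chain may also be exponentially longer than the original system, since it has two spins per reachable configuration. It remains open which Tamari intervals can be realized by a prescribed number of spins or hysterons.

\begin{thebibliography}{99}
\bibitem{Keim} N. C. Keim, J. D. Paulsen, Z. Zeravcic, S. Sastry, and S. R. Nagel, Rev. Mod. Phys. {\bf 91}, 035002 (2019).
\bibitem{Mayergoyz} I. D. Mayergoyz, {\it Mathematical Models of Hysteresis} (Springer, 1991).
\bibitem{BS} M. Brokate and J. Sprekels, {\it Hysteresis and Phase Transitions} (Springer, 1996).
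\bibitem{Bertotti} G. Bertotti, I. D. Mayergoyz, V. Basso, and A. Magni, Phys. Rev. E {\bf 60}, 1428 (1999).
\bibitem{Sethna} J. P. Sethna, K. Dahmen, S. Kartha, J. A. Krumhansl, B. W. Roberts, and J. D. Shore, Phys. Rev. Lett. {\bf 70}, 3347 (1993).
\bibitem{Middleton} A. A. Middleton, Phys. Rev. Lett. {\bf 68}, 670 (1992).
\bibitem{Croce} N. Croce, H. Salahshoor, and D. Z. Rocklin, {\it Multi-field Return Point Memory}, arXiv:2605.23781.
\bibitem{DDN} J. M. Deutsch, A. Dhar, and O. Narayan, Phys. Rev. Lett. {\bf 92}, 227203 (2004).
\bibitem{MT} M. Mungan and M. M. Terzi, Ann. Henri Poincar\'e {\bf 20}, 2819 (2019); arXiv:1802.03096.
\bibitem{TM} M. M. Terzi and M. Mungan, Phys. Rev. E {\bf 102}, 012122 (2020).
\bibitem{FMT} P. L. Ferrari, M. Mungan, and M. M. Terzi, Ann. Inst. Henri Poincar\'e D {\bf 9}, 643 (2022).
\bibitem{Xing} X. Xing, {\it A Semigroup Theory of Rate Independent Hysteresis}, arXiv:0707.3302.
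\bibitem{Combe} C. Combe, {\it Geometric realizations of Tamari interval lattices via cubic coordinates}, arXiv:1904.00658.
\bibitem{CP} G. Ch\^atel and V. Pons, J. Combin. Theory A {\bf 134}, 58 (2015).
\bibitem{HT} S. Huang and D. Tamari, J. Combin. Theory A {\bf 13}, 7 (1972).
\bibitem{Pallo} J. M. Pallo, Comput. J. {\bf 29}, 171 (1986).
\bibitem{Chapoton} F. Chapoton, S\'em. Lothar. Combin. {\bf 55}, B55f (2006); arXiv:math/0602368.
\bibitem{Tutte} W. T. Tutte, Canad. J. Math. {\bf 14}, 21 (1962).
\bibitem{Bense} H. Bense and M. van Hecke, {\it Complex pathways and memory in compressed corrugated sheets}, arXiv:2106.14441.
\bibitem{DPP} R. J. M. Dawson, R. Par\'e, and D. A. Pronk, Adv. Math. {\bf 178}, 99 (2003).
\bibitem{CSZ} B. Clarke, G. Scherer, and N. Zeilberger, {\it The free bifibration on a functor}, arXiv:2511.07314.
\end{thebibliography}

\end{document}
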